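\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title{Strongly Secure Quantum Ramp Secret Sharing\\
with Shares of Square-Root Dimension}
\author{Claude}
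\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum ramp secret sharing scheme divides a secret of $L$ qudits among
$n$ participants so that any $k$ of them can recover it. The scheme is
strongly secure if no $k-i$ participants learn anything about any $i$
qudits of the secret. For $n=2k-L$, the known strongly secure schemes need
shares whose dimension is linear in $k$: at least $2k$ in the scheme of
Zhang and Matsumoto, and about $k$ with recently discovered absolutely
maximally entangled states. This paper reduces the dimension to
$O(\sqrt{k})$ whenever $L/k$ is bounded away from zero. Decoding and
security remain exact. A share exceeds a qudit of the secret by only a
constant number of qubits, so the coding efficiency tends to its optimum.
We also prove that every scheme needs dimension at least $\sqrt{k+1}$,
which makes the construction optimal up to a constant factor. Finally, when
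shares and secret qudits must have exactly the same dimension $q=2^m$, we
raise the admissible threshold $k$ from $q/2$ to $q-1$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In secret sharing (SS) \cite{shamir}, a dealer turns a secret into shares
and hands them to participants, and only designated sets of participants
can recover the secret. In quantum SS \cite{cgl,gottesman}, the secret and
the shares are quantum states.

A perfect SS scheme hides the secret completely from all other sets, and
this forces each share to be as large as the secret. A ramp scheme lets
sets of intermediate size learn something, and in return its shares can be
much smaller. The first quantum ramp scheme is due to Ogawa et al.\
\cite{ogawa}. Zhang and Matsumoto \cite{zm} showed that it can expose an
individual component of the secret. Following Yamamoto's classical notion
\cite{yamamoto}, they called a $(k,L,n)$ scheme \emph{strongly secure} if
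any $k$ of the $n$ shares determine the $L$ secret qudits, while any $k-i$
shares reveal nothing about any $i$ of them. Their main result is a
strongly secure scheme with $n=2k-L$ in which shares and secret qudits have
the same dimension $q$, for every prime power $q\ge 2k$. With equal
dimensions, no larger $n$ is possible.

The weak point of that scheme is that the share dimension is proportional
to the number of participants. Three later lines of work bear on this.
\begin{itemize}
\item Matsumoto \cite{matsumoto} used algebraic curves to let $n$ grow with
$q$ fixed. For a curve of genus $g$, the security guarantee covers only
$k-i-2g$ shares, so these schemes satisfy a weaker definition.
\item A scheme with the parameters of \cite{zm} is equivalent to an
absolutely maximally entangled (AME) state of $2k$ qudits (Proposition
\ref{prop:ame}). Hontarenko and \.{Z}yczkowski \cite{hz} recently
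constructed AME states of up to $2q$ qudits for every odd prime power $q$.
This gives $q\ge k$, which is the best general result known to us. For even
$q$ we know of no general improvement on $q\ge2k$. Some further small cases
appear in \cite{hg,bb}.
\item McGuire \cite{mcguire} constructed quantum MDS codes whose length is
about $q^2$ and whose distance reaches about a third of the length. They
yield strongly secure schemes with $q=O(\sqrt k)$, but only for $n+L$ up to
about $3k/2$, which is far from $2k$.
\end{itemize}

Our first goal is to break the linear barrier at $n=2k-L$. We construct
strongly secure schemes whose secret qudits have dimension $q=2^m$, for
every $k\le q^2$. A share consists of one such qudit and
$\lceil 3n/(2L)\rceil+1$ further qubits. If $L/k$ is bounded away from
zero, the share dimension is therefore $O(\sqrt k)$. The number of qubits
in a share falls from about $\log_2k$ to $\frac12\log_2k+O(1)$.

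Our second goal is to show that the square root cannot be improved. We
prove that shares of dimension $d$ require $k\le d^2-1$, for arbitrary
encoders. Classical shares require an alphabet of size at least $k+1$
\cite{bgk}, so the saving is a quantum effect.

Our third goal is to improve on the known results when shares and secret
qudits must have exactly the same dimension. For $q=2^m$, a case that the
method of \cite{hz} leaves open, we reach every $k\le q-1$. Table
\ref{tab} collects these results.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\hline
 & secret qudit dimension $q$ & share dimension $d$ & threshold\\
\hline
Zhang and Matsumoto \cite{zm} & prime power & $q$ & $k\le q/2$\\
AME states of \cite{hz} & odd prime power & $q$ & $k\le q$\\
Theorem \ref{thm:equal} & power of $2$ & $q$ & $k\le q-1$\\
Theorem \ref{thm:main} & power of $2$ & $2^{\lceil 3n/(2L)\rceil+1}q$ &
$k\le q^2$\\
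\hline
Theorem \ref{thm:lower} (necessary) & any & any & $k\le d^2-1$\\
\hline
\end{tabular}
\caption{Strongly secure $(k,L,n)$ schemes with $n=2k-L$.}
\label{tab}
\end{table}

In \cite{zm}, the value of a polynomial selects one of the $q$ basis states
of a qudit. In our main construction it selects one of the $q^2$ Pauli
operators, together with one extra bit. McGuire \cite{mcguire} also reads
Reed--Solomon symbols from a large field as Pauli operators. He uses
alternating forms twisted by the Frobenius map, and the twist causes the
factor of one third. We use the untwisted trace form, which is not
alternating, and we repair the resulting defect with a small auxiliary
register. Several known ideas enter this repair. Self-orthogonal binary
codes describe commuting products of Majorana operators \cite{btl,vf}.
Entanglement-assisted codes use an extra register to restore commutativity
\cite{bdh}, and that register can be protected by a second code \cite{lb}.
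Data that need no secrecy can be dispersed cheaply by an erasure code
\cite{krawczyk,cglr}.

Two limits of the main construction should be kept in mind. Its coding
efficiency is optimal only asymptotically, so it does not produce AME
states. It also gives no saving when $2k-n$ is small compared with
$n/\log n$.

The paper proceeds as follows. Section \ref{sec:motivation} shows the
obstacle to using a larger field. Section \ref{sec:def} gives the security
definition and states the theorems. Sections \ref{sec:enc} and
\ref{sec:dec} describe the encoder and the decoder, and Section
\ref{sec:sec} establishes strong security. Section \ref{sec:lower} proves
the lower bound, Section \ref{sec:equal} treats equal dimensions, and
Section \ref{sec:concl} concludes.

\section{Motivation for the Construction}
\label{sec:motivation}

Modulo phases, the Pauli operators on $m$ qubits form a $2m$-dimensional
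space over $\F_2$. We call its elements \emph{labels}. Put
$\langle u,v\rangle=0$ if the operators with labels $u$ and $v$ commute,
and $\langle u,v\rangle=1$ otherwise. This form is nondegenerate and
alternating, and on a composite system it is the sum of the forms on the
parts. By choosing a symplectic basis, any $2m$-dimensional $\F_2$-space
with a nondegenerate alternating form can be identified with the labels of
$m$ qubits. We use the stabilizer formalism as in
\cite[Section 10.5]{nc}.

Let $q=2^m$, let $F$ be the field with $2^{2m+1}=2q^2$ elements, and let
$\tr:F\to\F_2$ be the trace. Let $F_0$ be the kernel of $\tr$. The degree
of $F$ is odd, so $\tr1=1$, and $F=F_0\oplus\F_2$ is an orthogonal
decomposition for the nondegenerate form $\tr(ab)$. Hence this form is
nondegenerate on $F_0$. It is also alternating on $F_0$, because
$\tr(a^2)=\tr a$. We identify $F_0$ with the labels of $m$ qubits in such a
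way that $\langle a,b\rangle=\tr(ab)$.

For $b\in F$ write $b^\circ=b+\tr b\in F_0$. Then
\begin{equation}
\tr(bb')=\langle b^\circ,b'^\circ\rangle+(\tr b)(\tr b')
\qquad(b,b'\in F).
\label{eq:split}
\end{equation}
Over $F$ there are self-dual Reed--Solomon codes of length $2q^2$. If the
map $b\mapsto b^\circ$ turned their words into commuting operators, we
would have a stabilizer on quadratically many qudits. The last term of
\eqref{eq:split} prevents this.

\begin{example}
\label{ex:1}
Let $m=1$ and $F=\F_2(\alpha)$ with $\alpha^3=\alpha+1$. Then
$F_0=\{0,\alpha,\alpha^2,\alpha^4\}$, and we let these four elements label
$I,X,Z,Y$, in this order. The other elements are $1$, $\alpha^3=\alpha+1$,
$\alpha^6=\alpha^2+1$ and $\alpha^5=\alpha^4+1$. Evaluate polynomials of
degree at most $3$ at the eight points
\[
(\alpha,\alpha^2,\alpha^4\mid 0,1,\alpha^3,\alpha^5,\alpha^6).
\]
The polynomial $t(t+\alpha^2)(t+\alpha^4)$ gives
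$(1,0,0\mid0,\alpha^4,1,\alpha,\alpha^2)$. Its multiples by $\alpha$ and
$\alpha^2$ give the orthogonal words
\[
\vec c=(\alpha,0,0\mid0,\alpha^5,\alpha,\alpha^2,\alpha^3),\qquad
\vec c\,'=(\alpha^2,0,0\mid0,\alpha^6,\alpha^2,\alpha^3,\alpha^4).
\]
Under $b\mapsto b^\circ$ they become $XII\otimes IYXZX$ and
$ZII\otimes IZZXY$. These operators anticommute, so no state is fixed by
both.
\end{example}

By \eqref{eq:split}, the defect depends on only one bit of each coordinate,
however large $m$ is. This is why it can be repaired at a cost that does
not grow with $m$.

\section{Definition of the Strong Security and Main Results}
\label{sec:def}

Let $\cG_1,\dots,\cG_L$ be systems of dimension $q\ge2$, which hold the
secret. Let $\cH_1,\dots,\cH_n$ be systems of dimension $d$, which hold the
shares. For an index set $\cI$ we write $\cG_\cI=\bigotimes_{i\in\cI}\cG_i$,
and likewise for other systems. A bar over an index set denotes its
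complement.

\begin{definition}
\label{def}
Let $0<L<k<n$. A quantum channel $W$ from $\cG_1\otimes\dots\otimes\cG_L$
to $\cH_1\otimes\dots\otimes\cH_n$ is a \emph{strongly secure $(k,L,n)$
scheme} if the following two conditions hold.
\begin{enumerate}
\item For every $\cJ\subseteq\{1,\dots,n\}$ with $|\cJ|\ge k$, some channel
acting on $\cH_\cJ$ recovers every secret $\sigma$ from $W(\sigma)$.
\item Let $\cI\subseteq\{1,\dots,L\}$ and $\cJ\subseteq\{1,\dots,n\}$
satisfy $|\cI|+|\cJ|\le k$. If the secret is the product of a state
$\sigma_1$ on $\cG_\cI$ and the fully mixed state on
$\cG_{\overline\cI}$, then the state of $\cH_\cJ$ does not depend on
$\sigma_1$.
\end{enumerate}
\end{definition}

These are the conditions of \cite[Definition 1]{zm}, except that $d=q$ is
assumed there. For $n=2k-L$ the quantum Singleton bound gives $d\ge q$, so
the coding efficiency $\log q/\log d$ is at most $1$.

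\begin{theorem}
\label{thm:main}
Let $0<L<k<n\le2k-L$, let $q=2^m$ satisfy $2q^2\ge n+L$, and put
\begin{equation}
s=\left\lceil\frac{3n}{2(2k-n)}\right\rceil .
\label{eq:s}
\end{equation}
There is a strongly secure $(k,L,n)$ scheme in which each secret qudit
consists of $m$ qubits and each share consists of $m+s+1$ qubits.
\end{theorem}

\begin{theorem}
\label{thm:lower}
Every strongly secure $(k,L,n)$ scheme satisfies $d^2\ge k+1$.
\end{theorem}

\begin{theorem}
\label{thm:equal}
Let $0<L<k<n\le2k-L$, and let $q=2^m\ge k+1$. There is a strongly secure
$(k,L,n)$ scheme with $d=q$.
\end{theorem}

Applying Theorem \ref{thm:main} with the least $m$ such that $4^m\ge k$,
and combining it with Theorem \ref{thm:lower}, we obtain the following.

\begin{corollary}
\label{cor}
Let $0<L<k<n\le2k-L$ and $\delta=(2k-n)/n$. The smallest share dimension
$d_{\min}$ of a strongly secure $(k,L,n)$ scheme satisfies
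\[
\tfrac12\log_2(k+1)\le\log_2d_{\min}<\tfrac12\log_2k+\frac3{2\delta}+3 .
\]
If $\delta$ is bounded away from zero, the schemes that give the upper
bound have coding efficiency $1-O(1/\log k)$.
\end{corollary}

For $n=2k-L$ we have $\delta=L/n$. The case $L=1$ is also of interest. It
determines, up to a constant number of qubits, the share size of perfect
quantum threshold schemes with $(\frac12+\varepsilon)n\le k<n$, for every
fixed $\varepsilon>0$.

We describe channels by their Choi states. Let $\cR_i$ be a copy of
$\cG_i$, and put $\cR=\bigotimes_i\cR_i$. The Choi state $\tau$ of $W$ is
obtained by applying $W$ to one half of the standard maximally entangled
state, the other half being $\cR$. Conversely, every state $\tau$ with a
fully mixed marginal on $\cR$ is the Choi state of the channel
\begin{equation}
\sigma\mapsto q^L\Tr_\cR\bigl[(\sigma^T\otimes I)\tau\bigr].
\label{eq:choi}
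\end{equation}
For the secret in Condition 2, the state of an output subsystem $\cX$ is
\begin{equation}
q^{|\cI|}\Tr_{\cR_\cI}\bigl[(\sigma_1^T\otimes I)\,\tau_{\cR_\cI\cX}\bigr],
\label{eq:view}
\end{equation}
where subscripts on $\tau$ denote marginals. This state is independent of
$\sigma_1$ if and only if
$\tau_{\cR_\cI\cX}=\tau_{\cR_\cI}\otimes\tau_\cX$.

A pure state of $2k$ qudits is \emph{AME} if any $k$ of its qudits are
fully mixed. The next proposition justifies the comparison made in Section
\ref{sec:intro}. It is a variant of known correspondences \cite{helwig,hg},
and the proofs of the three theorems do not use it.

\begin{proposition}
\label{prop:ame}
Let $d=q$ and $n=2k-L$. A channel is a strongly secure $(k,L,n)$ scheme if
and only if its Choi state is AME.
\end{proposition}

\begin{proof}
Purify $\tau$ with a system $\cE$. The secret can be recovered from
$\cH_\cJ$ if and only if $\cR$ is uncorrelated with
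$\cH_{\overline\cJ}\cE$ \cite{sn}. Together with \eqref{eq:view}, this
shows that an AME state satisfies both conditions.

Conversely, assume both conditions. Let $g(j)$ be the average entropy, in
base $q$, of $j$ shares, and let $f(j)$ be that of $j$ shares together with
$\cE$. Both functions are concave by strong subadditivity, and their
increments are at most $1$. Condition 1 and purity give $g(k)=L+f(k-L)$ and
$f(k)=L+g(k-L)$. Adding these equations shows that all increments of $f$
and $g$ between $k-L$ and $k$ equal $1$. By concavity, so do all earlier
increments. Hence $g(k)=k$ and $f(0)=f(k-L)-(k-L)=0$. Thus any $k$ shares
are fully mixed and $\tau$ is pure. By Condition 2,
$\tau_{\cR_\cI\cH_\cJ}$ is then fully mixed whenever $|\cI|+|\cJ|=k$.
\end{proof}

\section{Encoding Secrets}
\label{sec:enc}

Fix parameters as in Theorem \ref{thm:main}. The encoder has two stages.
The first stage maps the secret to systems $\cK_1,\dots,\cK_n$ and $\cP$.
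Each $\cK_j$ consists of $m$ qubits and one further qubit, called its
\emph{flag}. The system $\cP$, called the \emph{pool}, consists of
$r=\lfloor n/2\rfloor$ qubits. The second stage spreads the pool among the
participants.

For a finite subset $T$ of a field and $u\in T$, put
$w_u=\prod_{u'\in T\setminus\{u\}}(u-u')^{-1}$. Then
\begin{equation}
\sum_{u\in T}w_uh(u)=0\qquad\text{whenever }\deg h\le|T|-2,
\label{eq:lagrange}
\end{equation}
because the sum is the coefficient of $t^{|T|-1}$ in the Lagrange
interpolation formula for $h(t)$.

Since $|F|\ge n+L$, we can choose a public set
$T=\{x_1,\dots,x_L,y_1,\dots,y_n\}$ of $n+L$ distinct elements of $F$.
Every element of $F$ has a square root, so we can define
\[
C=\bigl\{(\sqrt{w_u}\,f(u))_{u\in T}\bigm| f\in F[t],\ \deg f<n+L-k\bigr\}.
\]
We write a word of $C$ as $\vec c=(a_1,\dots,a_L\mid b_1,\dots,b_n)$.

\begin{lemma}
\label{lem:rs}
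Any two words of $C$ satisfy $\sum_ia_ia_i'+\sum_jb_jb_j'=0$. Every nonzero
word has at least $k+1$ nonzero coordinates. Any $n+L-k$ coordinates of a
word can be prescribed arbitrarily.
\end{lemma}

\begin{proof}
A product $ff'$ has degree at most $2(n+L-k)-2$. This is at most $n+L-2$
because $n+L\le2k$, so \eqref{eq:lagrange} gives the first claim. The other
two follow by counting roots and by interpolation.
\end{proof}

Let $C_0$ be the $\F_2$-subspace of $C$ defined by $a_1,\dots,a_L\in F_0$.
For $\vec c\in C_0$ put $e_j=\tr b_j$. Taking the trace of the identity in
Lemma \ref{lem:rs} with $\vec c\,'=\vec c$ gives
\begin{equation}
e_1+\dots+e_n=0 .
\label{eq:even}
\end{equation}

On the pool, consider the Jordan--Wigner operators
\[
Z^{\otimes(l-1)}\otimes X\otimes I^{\otimes(r-l)},\quad
Z^{\otimes(l-1)}\otimes Y\otimes I^{\otimes(r-l)}\quad(1\le l\le r),
\qquad Z^{\otimes r}.
\]
There are $2r+1\ge n$ of them, and they anticommute pairwise. Let
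$\gamma_1,\dots,\gamma_n$ be the labels of the first $n$. To each
$\vec c\in C_0$ we assign the label $\lambda(\vec c)$ with the following
components:
\begin{itemize}
\item on $\cR_i$, the label $a_i$;
\item on $\cK_j$, the label $b_j^\circ$ on the $m$ qubits and the label of
$Z^{e_j}$ on the flag;
\item on $\cP$, the label $\sum_je_j\gamma_j$.
\end{itemize}
The map $\lambda$ is $\F_2$-linear. Put $S=\lambda(C_0)$.

\begin{lemma}
\label{lem:S}
The space $S$ has the following properties.
\begin{enumerate}
\item[\textup{(S1)}] $\langle v,v'\rangle=0$ for all $v,v'\in S$.
\item[\textup{(S2)}] Every nonzero element of $S$ is nonzero on at least
$k+1$ of the systems $\cR_1,\dots,\cR_L$, $\cK_1,\dots,\cK_n$.
\item[\textup{(S3)}] If $|\cJ|=k$, then every label on $\cR$ is the
$\cR$-component of an element of $S$ that vanishes on
$\cK_{\overline\cJ}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We compute $\langle\lambda(\vec c),\lambda(\vec c\,')\rangle$. The flags
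contribute nothing, since only $I$ and $Z$ act on them. By \eqref{eq:even},
the pool contributes
\[
\sum_{j\ne l}e_je_l'=\Bigl(\sum_je_j\Bigr)\Bigl(\sum_le_l'\Bigr)
+\sum_je_je_j'=\sum_je_je_j' .
\]
By \eqref{eq:split} and Lemma \ref{lem:rs}, the total is
\[
\sum_i\tr(a_ia_i')+\sum_j\bigl(\langle b_j^\circ,b_j'^\circ\rangle
+e_je_j'\bigr)
=\tr\Bigl(\sum_ia_ia_i'+\sum_jb_jb_j'\Bigr)=0 .
\]
This proves (S1).

The component on $\cR_i$ vanishes exactly when $a_i=0$. Because of the
flag, the component on $\cK_j$ vanishes exactly when $b_j^\circ=0$ and
$e_j=0$, that is, when $b_j=0$. So (S2) follows from the weight bound in
Lemma \ref{lem:rs}.

For (S3), prescribe the given values $a_1,\dots,a_L\in F_0$, and prescribe
$b_j=0$ for $j\notin\cJ$. These are $L+n-k$ coordinates, so Lemma
\ref{lem:rs} provides such a word, and it lies in $C_0$.
\end{proof}

Choose a Hermitian Pauli operator for each vector in a basis of $S$. By
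(S1) these operators commute, so their products define a group homomorphism
$v\mapsto P(v)$ from $S$ to Hermitian Pauli operators. Let $D$ be the
dimension of $\cR\cK_1\cdots\cK_n\cP$, and put
\begin{equation}
\tau=\frac1D\sum_{v\in S}P(v).
\label{eq:tau}
\end{equation}
This is a multiple of a projector and has trace $1$. Hence it is a state,
and $P(v)\tau=\tau$ for all $v\in S$. A Pauli operator with a nonzero label
is traceless, so for any subsystem $\cX$ we have
\begin{equation}
\tau_\cX=\frac1{\dim\cX}
\sum_{\substack{v\in S\\ v=0\text{ outside }\cX}}P(v),
\label{eq:marginal}
\end{equation}
where each $P(v)$ is regarded as an operator on $\cX$. Since $L<k$, (S2)
shows that $\tau_\cR$ is fully mixed. Therefore \eqref{eq:choi} defines a
channel $W_0$ from the secret to $\cK_1\cdots\cK_n\cP$. This is the first
stage.

The second stage needs an erasure code for the pool. The usual
Gilbert--Varshamov argument \cite{crss} supplies one.

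\begin{lemma}
\label{lem:pool}
With $s$ as in \eqref{eq:s}, there is a stabilizer code that encodes $r$
qubits into $n$ blocks of $s$ qubits and can be decoded from any $k$
blocks.
\end{lemma}

\begin{proof}
Choose a self-orthogonal space $V$ of labels on $ns$ qubits, of dimension
$ns-r$, uniformly at random. The code with stabilizer $V$ corrects the
erasure of any $n-k$ blocks if no nonzero label in $V^\perp$ is supported
on $n-k$ blocks. The symplectic group is transitive on nonzero labels, so a
fixed nonzero label lies in $V^\perp$ with probability
$(2^{ns+r}-1)/(2^{2ns}-1)\le2^{r-ns}$. Hence the probability of failure is
at most
\[
\binom nk2^{2s(n-k)}\,2^{r-ns}=\binom nk2^{r-s(2k-n)}
\le\binom nk2^{-n}<1,
\]
where we used $r\le n/2$ and $s(2k-n)\ge3n/2$.
\end{proof}

Fix such a code and make it public. The encoder $W$ applies $W_0$, encodes
$\cP$ with this code, and gives participant $j$ the system $\cK_j$ together
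with the $j$-th block. A share thus has $m+s+1$ qubits.

\begin{remark}
The pool code is the only ingredient that is not explicit. It can be made
explicit at the price of a larger constant. For $\ell$ a power of $2$ and
$i\ge1$, the tower in \cite{gs} contains a function field over
$\F_{\ell^2}$ of genus $g<\ell^i$ with more than $\ell^i(\ell-1)$ rational
places. Given more than $N'+L'$ rational places, the encoder of
\cite[Section 3]{matsumoto} with $\deg G=K'-1<N'$ maps $L'$ qudits of
dimension $\ell^2$ to $N'$ such qudits, and any $K'$ of these suffice for
decoding if $2K'-N'\ge L'+2g$.

Let $\delta=(2k-n)/n$ and let $\ell$ be the least power of $2$ with
$\ell\ge3+3/\delta$. Choose $i$ with $n\le\ell^i<\ell n$, and put
$\beta=\lfloor\ell^i(\ell-2)/n\rfloor$ and
$(L',N',K')=(n,\beta n,\beta k)$. Then $N'+L'\le\ell^i(\ell-1)$ and
\[
2K'-N'=\delta\beta n\ge\delta(\ell-3)\ell^i\ge3\ell^i\ge L'+2g .
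\]
Each participant receives $\beta<\ell^2$ qudits. This is fewer than
$2\ell^2\log_2\ell$ qubits, a bound that depends only on $\delta$.
\end{remark}

\begin{example}
\label{ex:2}
Take $(k,L,n)=(4,3,5)$ and $m=1$, with the points of Example \ref{ex:1}.
Here $T=F$, so every $w_u$ equals $1$. The pool has two qubits, and
$\gamma_1,\dots,\gamma_5$ label $XI$, $YI$, $ZX$, $ZY$, $ZZ$. The words
$\vec c$ and $\vec c\,'$ have trace vectors $(0,1,0,0,1)$ and
$(0,1,0,1,0)$. Up to sign, they give the following operators.
\[
\begin{array}{c|cccc}
 & \cR & \text{qudits} & \text{flags} & \text{pool}\\ \hline
\vec c & XII & IYXZX & IZIIZ & XZ\\
\vec c\,' & ZII & IZZXY & IZIZI & XY
\end{array}
\]
The two pool factors anticommute, so the two rows now commute. Only one
erasure must be corrected in this example, and the $[[4,2,2]]$ code is
enough to spread the pool.
\end{example}

\section{Decoding Secrets}
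\label{sec:dec}

We now verify Condition 1. It suffices to treat a set $\cJ$ of exactly $k$
participants. They first decode the pool code from their $k$ blocks. This
restores $\cP$ together with all its correlations, so they now hold the
part $\cK_\cJ\cP$ of the output of $W_0$.

Number the qubits of $\cR$ by $l=1,\dots,mL$, and let $X_l$ and $Z_l$ be
the Pauli operators of qubit $l$. By (S3), there are Hermitian Pauli
operators $\widetilde X_l$ and $\widetilde Z_l$ on $\cK_\cJ\cP$ such that
\begin{equation}
X_l\otimes\widetilde X_l\qquad\text{and}\qquad Z_l\otimes\widetilde Z_l
\label{eq:logical}
\end{equation}
belong to the group $P(S)$. Their labels are found by polynomial
interpolation. All the operators \eqref{eq:logical} commute. Hence the
$\widetilde X_l$ and $\widetilde Z_l$ obey the same commutation relations
as the $X_l$ and $Z_l$. Their labels therefore extend to a symplectic
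basis, and there is a Clifford unitary $U$ on $\cK_\cJ\cP$ that conjugates
$\widetilde X_l$ and $\widetilde Z_l$ to $X$ and $Z$ on the $l$-th qubit of
that system, for every $l\le mL$.

The participants apply $U$ and keep the first $mL$ qubits. To see that this
recovers the secret, apply the same operation to $\tau$. In the resulting
state, the $l$-th qubit of $\cR$ and the $l$-th retained qubit lie in the
common $+1$ eigenspace of $X\otimes X$ and $Z\otimes Z$. This space is
spanned by $(\ket{00}+\ket{11})/\sqrt2$. So encoding followed by decoding
has the same Choi state as the identity channel, and it is therefore the
identity channel.

\begin{example}
In Example \ref{ex:2}, let $\cJ=\{2,3,4,5\}$. Up to sign,
\[
\widetilde X_1=IYXZX\otimes IZIIZ\otimes XZ,\qquad
\widetilde Z_1=IZZXY\otimes IZIZI\otimes XY .
\]
Both operators are trivial on the missing system $\cK_1$. They anticommute
on four qudits and on one qubit of the pool, hence they anticommute
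overall. They give the four participants access to the first qubit of the
secret.
\end{example}

\section{Strong Security of the Encoder}
\label{sec:sec}

We prove Condition 2 in a stronger form, in which the participants are also
given the entire pool. Let $|\cI|+|\cJ|\le k$. An element of $S$ that
vanishes outside $\cR_\cI\cK_\cJ\cP$ is nonzero on at most $k$ of the
systems listed in (S2), so it is zero. By \eqref{eq:marginal},
\[
\tau_{\cR_\cI\cK_\cJ\cP}=\frac{I}{q^{|\cI|}}\otimes
\frac{I}{\dim(\cK_\cJ\cP)} .
\]
Substituting this into \eqref{eq:view} shows that, after the first stage,
$\cK_\cJ\cP$ is fully mixed for every $\sigma_1$.

The shares in $\cJ$ are obtained from $\cK_\cJ\cP$ by encoding the pool and
discarding the blocks outside $\cJ$. This is a fixed channel, so their
state is also independent of $\sigma_1$. Condition 2 holds, and the proof
of Theorem \ref{thm:main} is complete. \qed

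\medskip
The argument uses no property of the pool code. That code only has to
correct erasures, which is why its blocks can have constant size. The exact
security thresholds come entirely from $C$.

\begin{example}
In Example \ref{ex:2}, let $\cI=\{1\}$ and $\cJ=\{2,3,4\}$. An element of
$S$ that vanishes on $\cR_2$, $\cR_3$, $\cK_1$ and $\cK_5$ comes from a
polynomial of degree at most $3$ with the four roots $\alpha^2$,
$\alpha^4$, $0$ and $\alpha^6$. That polynomial is zero. Hence these three
participants learn nothing about the first qubit of the secret, even with
the pool.
\end{example}

\section{Optimality of the Share Size}
\label{sec:lower}

We now prove Theorem \ref{thm:lower}. It is a quantum counterpart of the
bound of Bogdanov, Guo and Komargodski \cite{bgk} for classical threshold
schemes. For AME states the inequality is known \cite{scott}. Here we
assume neither that $d=q$ nor that the encoder is an isometry.

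For $b\in\{0,1\}$, encode the secret whose first qudit is $\ket b$ and
whose other qudits are fully mixed. Let $\rho_b$ be the state of the shares
$1,\dots,k+1$, which exist because $k<n$. Put $\Delta=\rho_0-\rho_1$, and
let $\|\cdot\|$ be the Hilbert--Schmidt norm. For $1\le j\le k+1$ define
\[
\Pi_j(M)=\frac{I_{\cH_j}}d\otimes\Tr_{\cH_j}M .
\]
The maps $\Pi_j$ are commuting orthogonal projections on the space of
operators.

Condition 2 with $\cI=\{1\}$ says that $\rho_0$ and $\rho_1$ agree on any
$k-1$ shares. Thus $\Pi_i\Pi_j\Delta=0$ for $i\ne j$, and the operators
$\Pi_j\Delta$ are mutually orthogonal. Consequently
\begin{equation}
0\le\Bigl\|\Delta-\sum_j\Pi_j\Delta\Bigr\|^2
=\|\Delta\|^2-\sum_{j=1}^{k+1}\|\Pi_j\Delta\|^2 .
\label{eq:bessel}
\end{equation}

By Condition 1, any $k$ shares distinguish the two secrets perfectly. So
$\Pi_j\rho_0$ and $\Pi_j\rho_1$ have orthogonal supports, and so do
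$\rho_0$ and $\rho_1$. Hence
\begin{equation}
\|\Pi_j\Delta\|^2=\|\Pi_j\rho_0\|^2+\|\Pi_j\rho_1\|^2,\qquad
\|\Delta\|^2=\|\rho_0\|^2+\|\rho_1\|^2>0 .
\label{eq:orth}
\end{equation}

The map $\Pi_j$ is the average of the conjugations by the $d^2$ generalized
Pauli operators on $\cH_j$, one of which is the identity. Therefore
$\Pi_j\rho_b\ge\rho_b/d^2$, and
\[
\|\Pi_j\rho_b\|^2=\Tr(\rho_b\,\Pi_j\rho_b)\ge\|\rho_b\|^2/d^2 .
\]
With \eqref{eq:orth} this gives $\|\Pi_j\Delta\|^2\ge\|\Delta\|^2/d^2$.
Inserting this into \eqref{eq:bessel} yields $(k+1)/d^2\le1$. \qed

\begin{example}
For $(k,L,n)=(256,224,288)$, the scheme of \cite{zm} needs $d\ge512$ and
the states of \cite{hz} need $d\ge257$. Theorem \ref{thm:main} has $m=4$
and $s=2$, so $d=128$. If all three parameters are multiplied by $2^{12}$,
the two earlier constructions need $d\ge2^{21}$ and $d>2^{20}$. Theorem
\ref{thm:main} then gives $d=2^{13}$, while Theorem \ref{thm:lower} shows
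that $d>2^{10}$ is necessary.
\end{example}

\section{Encoding with Equal Dimensions}
\label{sec:equal}

It remains to prove Theorem \ref{thm:equal}. Discarding shares preserves
Definition \ref{def}, so we may assume $n=2k-L$. The construction of $W_0$
and the arguments of Sections \ref{sec:dec} and \ref{sec:sec} used only
(S1)--(S3). It is therefore enough to find a space $S$ with these
properties in which each $\cK_j$ has $m$ qubits and there is no pool.

We use a linearized Reed--Solomon code \cite{mp}. The root count below is
the one that appears in \cite{hz}. The new ingredient is the pairing of
coordinates. The construction in \cite{hz} pairs a point with its negative,
which is impossible in characteristic $2$. We pair it with its conjugate.

For $z\in\F_{q^2}$ write $\bar z=z^q$. For a polynomial, a bar conjugates
the coefficients. The form $\tr_{\F_q/\F_2}(z\bar z'+\bar zz')$ on
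$\F_{q^2}$ is alternating. It is nondegenerate because it equals
$\tr_{\F_{q^2}/\F_2}(z\bar z')$. We use it to identify $\F_{q^2}$ with the
labels of $m$ qubits.

Choose a set $T$ of $k$ nonzero elements of $\F_q$, with weights $w_u$ as
in \eqref{eq:lagrange}. For $u\in T$, the equation $z\bar z=u$ has $q+1$
solutions, and only one of them lies in $\F_q$. Choose a solution
$z_u\notin\F_q$. Then $z_u+\bar z_u$ is a nonzero element of $\F_q$, so
there is a nonzero $\nu_u\in\F_q$ with $\nu_u^2(z_u+\bar z_u)=w_u$. Let $S$
consist of the words
\[
\Bigl(\nu_u\bigl(A(u)+z_uB(u)\bigr),\
\nu_u\bigl(A(u)+\bar z_uB(u)\bigr)\Bigr)_{u\in T}\in\F_{q^2}^{2k},
\]
where $A,B\in\F_{q^2}[t]$, $\deg A<\lceil k/2\rceil$ and
$\deg B<\lfloor k/2\rfloor$. Assign any $L$ coordinates to the systems
$\cR_i$ and the remaining $n$ to the systems $\cK_j$.

Consider the Hermitian product $\sum_lc_l\bar c_l'$ of two words. The two
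coordinates indexed by $u$ contribute
\[
\nu_u^2\bigl[(A+z_uB)(\bar A'+\bar z_u\bar B')
+(A+\bar z_uB)(\bar A'+z_u\bar B')\bigr]
=w_u\,(A\bar B'+B\bar A'),
\]
with all polynomials evaluated at $u$. Here the terms in $A\bar A'$ and
$B\bar B'$ cancel because the characteristic is $2$. The polynomial
$A\bar B'+B\bar A'$ has degree at most $k-2$, so the Hermitian product
vanishes by \eqref{eq:lagrange}. Taking its trace gives (S1).

Now let $(A,B)\ne(0,0)$, and put $N(t)=A(t)\bar A(t)+tB(t)\bar B(t)$. At
least one summand is nonzero. If both are nonzero, their degrees have
different parities. So $N\ne0$, and $\deg N\le k-1$. If one of the two
coordinates at $u$ vanishes, then $A(u)=zB(u)$ for some $z$ with
$z\bar z=u$, and hence $N(u)=0$. If both vanish, then $A(u)=B(u)=0$ because
$z_u\ne\bar z_u$. As $u\in\F_q$, we then also have
$\bar A(u)=\bar B(u)=0$, so $u$ is at least a double root of $N$. Thus at
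most $k-1$ of the $2k$ coordinates vanish, which proves (S2).

The pairs $(A,B)$ form a space of dimension $k$ over $\F_{q^2}$. We have
just seen that the map from this space to any $k$ coordinates is injective,
so it is bijective. Since $L+(n-k)=k$, this proves (S3), and Theorem
\ref{thm:equal} follows. \qed

\medskip
Here $|S|=q^{2k}$, so the state \eqref{eq:tau} is pure, and by (S2) it is
AME. We thus obtain AME states of every even number of qudits from $4$ to
$2q-2$ when $q=2^m$. For example, $q=16$ allows a strongly secure
$(15,L,30-L)$ scheme for every $0<L<15$, whereas \cite{zm} stops at $k=8$.

\section{Conclusion}
\label{sec:concl}

We have constructed strongly secure quantum ramp SS schemes with $n=2k-L$
whose share dimension is $O(\sqrt k)$ when $L$ is a constant fraction of
$k$. Earlier schemes with these parameters needed a dimension linear in
$k$. The construction reads a Reed--Solomon code over a field of size
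$2q^2$ as a set of Pauli operators, and it restores their commutativity
with a small register that needs no secrecy. We have shown that the
resulting dimension is optimal up to a constant factor. For shares of
exactly the size of a secret qudit, we have nearly doubled the range of $k$
in characteristic $2$.

Two questions remain open. The first is whether dimension $O(\sqrt k)$ can
be reached when $2k-n=o(n)$, in particular for perfect threshold schemes
with $n=2k-1$. The second is whether it can be reached with $d=q$ and
$n=2k-L$. By Proposition \ref{prop:ame}, this asks for AME states whose
number of parties is quadratic in the local dimension.

\begin{thebibliography}{99}

\bibitem{bb} S.~Bevins and Y.~Bidav, Symmetry-guided constructions of
absolutely maximally entangled states in five open cases,
arXiv:2608.05781 (2026).

\bibitem{bgk} A.~Bogdanov, S.~Guo and I.~Komargodski, Threshold secret
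sharing requires a linear size alphabet, in: Theory of Cryptography
(TCC 2016-B), Springer (2016).

\bibitem{btl} S.~Bravyi, B.~M.~Terhal and B.~Leemhuis, Majorana fermion
codes, New J.\ Phys.\ 12, 083039 (2010).

\bibitem{bdh} T.~Brun, I.~Devetak and M.-H.~Hsieh, Correcting quantum
errors with entanglement, Science 314, 436 (2006).

\bibitem{cglr} A.~\c{C}akan, V.~Goyal, C.-D.~Liu-Zhang and J.~Ribeiro,
Computational quantum secret sharing, arXiv:2305.00356 (2023).

\bibitem{crss} A.~R.~Calderbank, E.~M.~Rains, P.~W.~Shor and
N.~J.~A.~Sloane, Quantum error correction and orthogonal geometry,
Phys.\ Rev.\ Lett.\ 78, 405 (1997).

\bibitem{cgl} R.~Cleve, D.~Gottesman and H.-K.~Lo, How to share a quantum
secret, Phys.\ Rev.\ Lett.\ 83, 648 (1999).

\bibitem{gs} A.~Garcia and H.~Stichtenoth, On the asymptotic behaviour of
some towers of function fields over finite fields, J.\ Number Theory 61,
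248 (1996).

\bibitem{gottesman} D.~Gottesman, Theory of quantum secret sharing,
Phys.\ Rev.\ A 61, 042311 (2000).

\bibitem{helwig} W.~Helwig, W.~Cui, J.~I.~Latorre, A.~Riera and H.-K.~Lo,
Absolute maximal entanglement and quantum secret sharing, Phys.\ Rev.\ A
86, 052335 (2012).

\bibitem{hz} M.~Hontarenko and K.~\.{Z}yczkowski, Absolutely maximally
entangled states for odd prime power local dimension, arXiv:2609.11796
(version of 13 November 2026).

\bibitem{hg} F.~Huber and M.~Grassl, Quantum codes of maximal distance and
highly entangled subspaces, Quantum 4, 284 (2020).

\bibitem{krawczyk} H.~Krawczyk, Secret sharing made short, in: Advances in
Cryptology (CRYPTO '93), Springer (1994).

\bibitem{lb} C.-Y.~Lai and T.~A.~Brun, Entanglement-assisted quantum
error-correcting codes with imperfect ebits, Phys.\ Rev.\ A 86, 032319
(2012).

\bibitem{mp} U.~Mart\'{\i}nez-Pe\~{n}as, Skew and linearized Reed--Solomon
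codes and maximum sum rank distance codes over any division ring,
J.\ Algebra 504, 587 (2018).

\bibitem{matsumoto} R.~Matsumoto, Strongly secure quantum ramp secret
sharing constructed from algebraic curves over finite fields,
arXiv:1410.5126 (2014).

\bibitem{mcguire} G.~McGuire, Quantum MDS codes with $d>q+1$,
arXiv:2612.17724 (2026).

\bibitem{nc} M.~A.~Nielsen and I.~L.~Chuang, Quantum Computation and
Quantum Information, Cambridge University Press (2000).

\bibitem{ogawa} T.~Ogawa, A.~Sasaki, M.~Iwamoto and H.~Yamamoto, Quantum
secret sharing schemes and reversibility of quantum operations,
Phys.\ Rev.\ A 72, 032318 (2005).

\bibitem{sn} B.~Schumacher and M.~A.~Nielsen, Quantum data processing and
error correction, Phys.\ Rev.\ A 54, 2629 (1996).

\bibitem{scott} A.~J.~Scott, Multipartite entanglement,
quantum-error-correcting codes, and entangling power of quantum evolutions,
Phys.\ Rev.\ A 69, 052330 (2004).

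\bibitem{shamir} A.~Shamir, How to share a secret, Commun.\ ACM 22, 612
(1979).

\bibitem{vf} S.~Vijay and L.~Fu, Quantum error correction for complex and
Majorana fermion qubits, arXiv:1703.00459 (2017).

\bibitem{yamamoto} H.~Yamamoto, Secret sharing system using $(k,L,n)$
threshold scheme, Electron.\ Commun.\ Japan (Part I) 69(9), 46 (1986).

\bibitem{zm} P.~Zhang and R.~Matsumoto, Quantum strongly secure ramp secret
sharing, Quantum Inf.\ Process.\ 14, 715 (2015); arXiv:1404.5749.

\end{thebibliography}
\end{document}
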